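\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\I{\mathrm i}
\def\gt{\mathfrak{t}}
\def\gD{\mathfrak{D}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{dom}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\numberwithin{equation}{section}

\begin{document}

\title[The $m$-function criterion for Volkmer's inequality]{On the $m$-function criterion for Volkmer's inequality: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2012, A. Kostenko stated that, for $r\in L^1(-1,1)$ with $xr(x)>0$ a.e., Volkmer's inequality
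\[
\Big(\int_{-1}^1\frac{1}{|r|}|f'|^2dx\Big)^2 \le K^2 \int_{-1}^1|f|^2dx\int_{-1}^1\Big|\Big(\frac{1}{r}f'\Big)'\Big|^2dx
\]
is valid if and only if a certain quotient of Weyl--Titchmarsh $m$-functions is bounded on the imaginary semi-axis.

We give a short proof of the ``if'' part for all weights and of the ``only if'' part for odd weights. For general weights the ``only if'' part is false, and we give an explicit counterexample. A different quotient yields a criterion which holds for all weights and determines the best constant up to a bounded additive error. Its proof needs only integration by parts and the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Everitt \cite{ev72} extended the Hardy--Littlewood inequality \cite[Chapter VII]{hlp} to Sturm--Liouville expressions. He showed that the resulting HELP inequality is governed by the values of the Weyl--Titchmarsh $m$-function in a sector around the imaginary axis. For regular expressions, Bennewitz \cite{Ben87} turned this into a condition on the coefficients.

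Volkmer \cite{Vol} linked such inequalities to the indefinite problem
\be\label{eq:sp}
-g''=\lambda\, r(x)g,\qquad g(-1)=g(1)=0.
\ee
Throughout, $r\in L^1(-1,1)$ and $xr(x)>0$ a.e. Put $Af:=-(r^{-1}f')'$ on
\[
\dom(A):=\{f:\ f,\,r^{-1}f'\in AC[-1,1],\ (r^{-1}f')(\pm1)=0,\ Af\in L^2(-1,1)\}.
\]
{\em Volkmer's inequality} is called valid if, for some $K>0$,
\be\label{eq:vol}
\gt[f]:=\int_{-1}^1\frac{1}{|r|}|f'|^2dx\le K\|f\|\,\|Af\|,\qquad (f\in\dom(A)).
\ee
It is valid whenever the eigenfunctions of \eqref{eq:sp} form a Riesz basis of $L^2_{|r|}(-1,1)$ (see \cite{Vol}, and \cite{BF} for unbounded $r$). For odd $r$ the converse follows from the results of Bennewitz \cite{Ben87} and Parfenov \cite{Par}.

General weights were treated by Kostenko \cite{K}.\footnote{Statements from \cite{K} are quoted and numbered according to the arXiv version.} Let $m_+$ and $m_-$ be the $m$-functions of the two halves of the interval (see Section \ref{ss:m}), and for $y>0$ set
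\be\label{eq:sk}
\sigma(y):=\frac{\re\big(m_+(\I y)+m_-(\I y)\big)}{|m_+(\I y)-m_-(-\I y)|},\qquad
\kappa(y):=\frac{\im\big(m_+(\I y)\,m_-(\I y)\big)}{|m_+(\I y)-m_-(-\I y)|^2}.
\ee
The main theorem of that paper, \cite[Theorem 5.1]{K}, asserts that \eqref{eq:vol} is valid if and only if
\be\label{eq:K}
\sup_{y>0}\sigma(y)<\infty.
\ee
This equivalence is also quoted in \cite{CDT}, where a condition of the same type is used to characterize the Riesz basis property.

Our aim is a simple proof of this theorem. In the stated generality no proof is possible, because {\em condition \eqref{eq:K} is not necessary} (Theorem \ref{th:example}). We have not seen this noted before. What we prove instead is the following (Theorem \ref{th:main}): {\em the inequality \eqref{eq:vol} is valid if and only if}
\be\label{eq:new}
\kappa_0:=\sup_{y>0}\kappa(y)<\infty.
\ee
Since $\kappa\le\sigma$, this contains the sufficiency of \eqref{eq:K} for all weights. Since $\sigma=2\kappa$ for odd $r$, it contains the whole of Kostenko's theorem in that case, and with it his criterion for the regular HELP inequality (\cite[Theorem 3.3]{K}; see \cite{K2} for singular expressions).

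Let us compare the methods. The proof of sufficiency in \cite{K} starts from an Everitt-type matrix criterion on rays off the imaginary axis. It then computes a determinant, argues by contradiction along sequences, and returns to the axis by means of the Stieltjes representation of $m_\pm$. The proof of the HELP criterion there also uses the theorems of Everitt and Bennewitz. We keep one classical idea from \cite{hlp, ev72, ez78}: a product of norms is replaced by a quadratic functional with a parameter, whose extremals are built from Weyl solutions. The simplification is to replace $\gt[f]$ by the boundary term at $0$ {\em before} doing so. The spectral parameter then never leaves the imaginary axis. Our $2\times2$ quadratic form is essentially the matrix of \cite[Theorem 4.1]{K} on that axis, and the quotient $\kappa$ occurs in \cite[Lemma 5.2]{K}, where its boundedness in a whole sector is shown to be sufficient. For HELP inequalities formulated through abstract boundary mappings see \cite{Lan}.

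Section \ref{sec:pre} fixes the definitions, and Section \ref{sec:crit} proves the criterion. Section \ref{sec:nec} examines the necessity of \eqref{eq:K} and contains the counterexample. In Section \ref{sec:LRG} we recover the application to resolvent growth from \cite{K} and show that \eqref{eq:vol} does not imply the Riesz basis property. The Appendix proves the one estimate of $m$-functions needed for the counterexample.

{\bf Notation.} $\|\cdot\|$ is the unweighted $L^2$ norm over the interval on which the function is defined, and $\C_+$ is the open upper half-plane.

\section{Preliminaries}\label{sec:pre}

\subsection{Differential expressions}\label{ss:de}
Let $w\in L^1(0,1)$ be positive a.e. Write $f^{[1]}:=w^{-1}f'$, $\ell[f]:=-(f^{[1]})'$ and
\[
\gD(w):=\{f:\ f,\,f^{[1]}\in AC[0,1],\ f^{[1]}(1)=0,\ \ell[f]\in L^2(0,1)\}.
\]
Integration by parts gives
\be\label{eq:green}
\int_0^1\frac1w f'g'\,dx=\int_0^1\ell[f]\,g\,dx-f^{[1]}(0)g(0),\qquad (f,g\in\gD(w)).
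\ee

We fold the interval $[-1,1]$ by setting $r_\pm(x):=|r(\pm x)|$ and $f_\pm(x):=f(\pm x)$ for $x\in[0,1]$. With $w=r_\pm$ we have $f_\pm^{[1]}(x)=(r^{-1}f')(\pm x)$. Hence $f\in\dom(A)$ if and only if $f_\pm\in\gD(r_\pm)$ and the two halves have the same Cauchy data,
\be\label{eq:ab}
f_+(0)=f_-(0)=:a,\qquad f_+^{[1]}(0)=f_-^{[1]}(0)=:b.
\ee
Moreover, $\|f\|^2=\|f_+\|^2+\|f_-\|^2$ and $\|Af\|^2=\|\ell[f_+]\|^2+\|\ell[f_-]\|^2$.

\subsection{Weyl--Titchmarsh $m$-functions}\label{ss:m}
For nonreal $\lambda$, let $\psi\in\gD(w)$ be a nontrivial solution of $\ell[\psi]=\lambda\psi$. The imaginary part of \eqref{eq:green} with $f=\psi$, $g=\overline\psi$ shows that $\psi^{[1]}(0)\neq0$. We normalize $\psi$ and define the $m$-function of $w$ by
\[
\psi^{[1]}(0)=1,\qquad m(\lambda):=-\psi(0).
\]
The function $m$ is holomorphic and $m(\overline\lambda)=\overline{m(\lambda)}$. The same identity shows that $m$ maps $\C_+$ into $\C_+$, and for $\lambda=\I y$, $y>0$, it reads
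\be\label{eq:norms}
\re m(\I y)=\int_0^1w\,|\psi^{[1]}|^2dx>0,\qquad \im m(\I y)=y\|\psi\|^2>0.
\ee

Let $\psi_\pm$ and $m_\pm$ correspond to $w=r_\pm$. These are the functions $m_\pm$ of \cite{K}, where the Weyl solutions are $\psi_+(x)$ and $-\psi_-(-x)$. For $y>0$ we abbreviate
\[
m_\pm(\I y)=u_\pm+\I v_\pm,\qquad d:=|m_+(\I y)-m_-(-\I y)|.
\]
Then $u_\pm,v_\pm>0$ and
\be\label{eq:uv}
d^2=(u_+-u_-)^2+(v_++v_-)^2,\quad \sigma=\frac{u_++u_-}{d},\quad \kappa=\frac{u_+v_-+u_-v_+}{d^2}.
\ee

\section{Volkmer's inequality: the corrected criterion}\label{sec:crit}

\begin{theorem}\label{th:main}
The inequality \eqref{eq:vol} is valid if and only if \eqref{eq:new} holds. In this case the best constant $K_0$ in \eqref{eq:vol} satisfies
\[
4\kappa_0-1\le K_0\le 4\kappa_0+2.
\]
\end{theorem}

The proof uses one lemma. For $y>0$ and $f\in\gD(w)$ put
\[
E_y[f]:=y\|f\|^2+y^{-1}\|\ell[f]\|^2.
\]

\begin{lemma}\label{lem:min}
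Let $y>0$ and $a,b\in\R$. Every real $f\in\gD(w)$ with $f(0)=a$ and $f^{[1]}(0)=b$ satisfies
\be\label{eq:min}
E_y[f]\ge\frac{|a+m(\I y)b|^2}{\im m(\I y)},
\ee
and equality holds for one such $f$.
\end{lemma}

\begin{proof}
Take $\psi$ and $m$ at $\lambda=\I y$, and let $g:=\ell[f]-\I yf$. Since $f$ is real, $\|g\|^2=yE_y[f]$. Comparing \eqref{eq:green} for the pairs $(f,\psi)$ and $(\psi,f)$, we get
\[
\int_0^1g\,\psi\,dx=-(a+mb).
\]
As $\|\psi\|^2=y^{-1}\im m$, the Cauchy--Schwarz inequality gives \eqref{eq:min}. Equality holds for $f=\re(c\psi)$, $c\in\C$, because then $g=-\I y\,\overline{c\psi}$. The Cauchy data $(-\re(cm),\re c)$ of these functions fill $\R^2$, since $\im m\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If \eqref{eq:vol} holds for $\re f$ and $\im f$, then it holds for $f$ by the Cauchy--Schwarz inequality. So let $f\in\dom(A)$ be real, with Cauchy data \eqref{eq:ab}. Adding the identities \eqref{eq:green} for the pairs $(f_+,f_+)$ and $(f_-,f_-)$, we obtain
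\[
\big|\gt[f]+2ab\big|\le\|f\|\,\|Af\|.
\]
Therefore \eqref{eq:vol} is equivalent to
\be\label{eq:trace}
2|ab|\le C\|f\|\,\|Af\|,\qquad (f\in\dom(A),\ f\ \text{real}),
\ee
and the best constants in the two inequalities differ by at most $1$.

Now $2\|f\|\,\|Af\|=\inf_{y>0}\big(E_y[f_+]+E_y[f_-]\big)$, and $f_+$, $f_-$ are coupled only through \eqref{eq:ab}. Thus, by Lemma \ref{lem:min}, \eqref{eq:trace} holds if and only if
\be\label{eq:form}
4|ab|\le C\sum_\pm\frac{|a+m_\pm(\I y)b|^2}{v_\pm}=C(\alpha a^2+2\beta ab+\gamma b^2)
\ee
for all $a,b\in\R$ and $y>0$, where
\[
\alpha=\sum_\pm\frac1{v_\pm},\qquad \beta=\sum_\pm\frac{u_\pm}{v_\pm}>0,\qquad \gamma=\sum_\pm\frac{u_\pm^2+v_\pm^2}{v_\pm}.
\]
By \eqref{eq:uv},
\[
\delta:=\alpha\gamma-\beta^2=2+\frac{(u_+-u_-)^2+v_+^2+v_-^2}{v_+v_-}=\frac{d^2}{v_+v_-}\ge4,\qquad \beta=\kappa\delta.
\]
The minimum of $\alpha a^2+2\beta ab+\gamma b^2$ on $|ab|=1$ is $2(\sqrt{\alpha\gamma}-\beta)$. Hence, for fixed $y$, the least $C$ in \eqref{eq:form} is
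\[
\frac{2}{\sqrt{\alpha\gamma}-\beta}=2\kappa+2\sqrt{\kappa^2+\delta^{-1}}\in[4\kappa,\,4\kappa+1].
\]
Taking the supremum over $y>0$ proves the theorem.
\end{proof}

The sufficiency part of \cite[Theorem 5.1]{K} follows, with an explicit constant.

\begin{corollary}\label{cor:suf}
If \eqref{eq:K} holds, then \eqref{eq:vol} is valid with $K=2+4\sup_{y>0}\sigma(y)$.
\end{corollary}

\begin{proof}
Since $v_\pm\le d$, \eqref{eq:uv} gives $\kappa\le\sigma$.
\end{proof}

\section{On the necessity of Kostenko's condition}\label{sec:nec}

\subsection{Odd weights}
Here the theorem holds as stated in \cite{K}.

\begin{corollary}\label{cor:odd}
For odd $r$ the following are equivalent:
\begin{enumerate}
\item[(i)] the inequality \eqref{eq:vol} is valid,
\item[(ii)] condition \eqref{eq:K} holds, that is, $\sup_{y>0}\re m_+(\I y)/\im m_+(\I y)<\infty$,
\item[(iii)] for some $K>0$, the HELP inequality $\int_0^1r^{-1}|f'|^2dx\le K\|f\|\,\|\ell[f]\|$ holds on $\gD(r_+)$.
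\end{enumerate}
\end{corollary}

\begin{proof}
Since $m_+=m_-$, we have $\sigma=u_+/v_+=2\kappa$, and Theorem \ref{th:main} gives (i)$\Leftrightarrow$(ii). The even extension of a function from $\gD(r_+)$ lies in $\dom(A)$, so (i) implies (iii). For the converse, add the inequalities (iii) for $f_+$ and $f_-$ and use the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Nonodd weights: a counterexample}
We perturb, on one side of $0$, a known odd weight without the Riesz basis property (see \cite[Example 3.17]{CFK} and \cite{Par}).

\begin{theorem}\label{th:example}
Let
\be\label{eq:weight}
r(x)=\frac{1}{x(1-\log|x|)^2}\times
\begin{cases}
1,& x\in(0,1),\\[1mm]
1+\frac32(1-\log|x|)^{-1/2},& x\in(-1,0).
\end{cases}
\ee
Then $r\in L^1(-1,1)$, $xr(x)>0$ for $x\neq0$, and \eqref{eq:vol} is valid. However, $\sigma(y)\sim2\sqrt{\log y}$ as $y\to+\infty$, so \eqref{eq:K} fails.
\end{theorem}

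\begin{proof}
The function $\rho(x):=(1-\log x)^{-1}$ increases from $0$ to $1$ on $(0,1]$, and $x\rho'=\rho^2$. Thus
\[
r_+=\rho',\qquad r_-=(\rho+\rho^{3/2})'.
\]
In particular, $r$ is integrable and $xr_\pm(x)\le3\rho(h)^2$ for $0<x<h\le1$.

Given $y\ge1$, define $h\in(0,1)$ by $3h\rho(h)^2=1/y$ and put $\varepsilon:=\rho(h)$. Then $\varepsilon\sim1/\log y$ as $y\to+\infty$. Lemma \ref{lem:asymp} with $\omega=3\varepsilon^2$ yields
\[
|m_+(\I y)-\varepsilon|\le12\varepsilon^2,\qquad |m_-(\I y)-\varepsilon-\varepsilon^{3/2}|\le12\varepsilon^2.
\]
Consequently, as $y\to+\infty$,
\[
u_\pm\sim\varepsilon,\qquad 0<v_\pm\le12\varepsilon^2,\qquad d\sim\varepsilon^{3/2}.
\]
Inserting this into \eqref{eq:uv}, we find
\[
\sigma(y)\sim2\varepsilon^{-1/2}\sim2\sqrt{\log y},\qquad \limsup_{y\to+\infty}\kappa(y)\le24.
\]

It remains to bound $\kappa$ for bounded $y$. We have $|\psi_+^{[1]}(x)|=y\big|\int_x^1\psi_+dt\big|\le y\|\psi_+\|$ and $\int_0^1r_+dx=1$, so \eqref{eq:norms} gives $u_+\le yv_+\le yd$. Since $u_-\le u_++d$, we get $\kappa\le\sigma\le1+2y$. Hence $\kappa_0<\infty$, and \eqref{eq:vol} is valid by Theorem \ref{th:main}.
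\end{proof}

\begin{remark}
The gap in \cite{K} lies in step (iii) of the proof of Lemma 5.3. There the quotient $\im(z_+z_-)/|z_+-\overline{z_-}|^2$ is shown to be large when $z_\pm$ lie in a small disc tangent to $\R$ at $1$. This bound is then applied to normalized values of $m_\pm$, which are only known to approach the disc. That is not enough. The points $z_+=1+\I t^3$ and $z_-=1+t+\I t^3$ tend to $1$ as $t\downarrow0$, while the quotient tends to $0$.
\end{remark}

\subsection{What remains true for all weights}
Condition \eqref{eq:K} can fail by at most a logarithm, and only if $u_+-u_-$ is large compared with $v_++v_-$.

\begin{corollary}
Let \eqref{eq:vol} be valid. Then $\sigma(y)=O(\log y)$ as $y\to+\infty$. If, in addition, $\sup_{y>0}|u_+-u_-|/(v_++v_-)<\infty$, then \eqref{eq:K} holds.
\end{corollary}

\begin{proof}
Put $U:=u_++u_-$ and $V:=v_++v_-$. By \eqref{eq:uv},
\[
UV=2\kappa d^2+(u_+-u_-)(v_+-v_-)\le\big(2\kappa+\tfrac12\big)d^2.
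\]
Hence $\sigma V/d\le2\kappa_0+\frac12$, which is finite by Theorem \ref{th:main}. The additional hypothesis says that $d/V$ is bounded, so the second claim follows.

The Schwarz--Pick inequality states that $|m'(\lambda)|\le\im m(\lambda)/\im\lambda$ for every holomorphic $m:\C_+\to\C_+$. It gives $y|U'(y)|\le V$ and $y|d'(y)|\le V$. Therefore $y|\sigma'(y)|\le(1+\sigma)V/d\le2\kappa_0+\frac32$, and integration proves the first claim.
\end{proof}

\section{On the linear resolvent growth condition and the Riesz basis property}\label{sec:LRG}

Let $Hg:=-r^{-1}g''$ be the operator of the problem \eqref{eq:sp} in $L^2_{|r|}(-1,1)$. Its domain consists of all $g$ with $g,g'\in AC[-1,1]$, $g(\pm1)=0$ and $Hg\in L^2_{|r|}(-1,1)$. The spectrum of $H$ is real. If its eigenfunctions form a Riesz basis, then expansion in this basis gives the linear resolvent growth condition
\be\label{eq:lrg}
\|(H-\lambda)^{-1}\|_{L^2_{|r|}\to L^2_{|r|}}\le\frac{C}{|\im\lambda|},\qquad(\lambda\in\C\setminus\R).
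\ee
The next result is \cite[Theorem 7.2]{K}, and the step from \eqref{eq:lrg} to \eqref{eq:K} goes back to Karabash and Kostenko \cite{KK}. We include a direct proof.

\begin{theorem}[\cite{KK, K}]\label{th:lrg}
If $H$ satisfies \eqref{eq:lrg}, then \eqref{eq:K} holds and \eqref{eq:vol} is valid.
\end{theorem}

\begin{proof}
Fix $\lambda=\I y$, $y>0$, and let $\varphi_\pm:=\psi_\pm^{[1]}$. Then $-\varphi_\pm''=\I y\,r_\pm\varphi_\pm$ and
\[
\varphi_\pm(0)=1,\quad \varphi_\pm'(0)=\I y\,m_\pm(\I y),\quad\varphi_\pm(1)=0,\quad \int_0^1r_\pm|\varphi_\pm|^2dx=u_\pm.
\]
Define
\[
g(x):=\begin{cases}(1+c)\varphi_+(x)-c\,\overline{\varphi_+(x)},&x\ge0,\\[1mm] \overline{\varphi_-(-x)},&x<0,\end{cases}
\qquad c:=\frac{\overline{m_-(\I y)}-m_+(\I y)}{2u_+}.
\]
Both $g$ and $g'$ are continuous at $0$, so $g\in\dom(H)$. The function $(H-\I y)g$ vanishes on $(-1,0)$ and equals $2\I yc\,\overline{\varphi_+}$ on $(0,1)$. Its norm in $L^2_{|r|}$ is thus $yd/\sqrt{u_+}$, while that of $g$ is at least $\sqrt{u_-}$. Now \eqref{eq:lrg} gives $u_+u_-\le C^2d^2$, and hence
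\[
(u_++u_-)^2=4u_+u_-+(u_+-u_-)^2\le(4C^2+1)d^2.
\]
This is \eqref{eq:K}, and Corollary \ref{cor:suf} applies.
\end{proof}

Theorems \ref{th:example} and \ref{th:lrg} together show that Volkmer's necessary condition is not sufficient.

\begin{corollary}
For the weight \eqref{eq:weight}, the inequality \eqref{eq:vol} is valid, but $H$ does not satisfy \eqref{eq:lrg} and the eigenfunctions of \eqref{eq:sp} do not form a Riesz basis of $L^2_{|r|}(-1,1)$.
\end{corollary}

\begin{remark}
The absence of a Riesz basis for this weight can also be read off from \cite[Theorem 3.11]{CFK} or \cite[Theorem A]{CDT}. The new point is that \eqref{eq:vol} holds nevertheless.
\end{remark}

\appendix

\section{A high-energy estimate for $m$-functions}

Much more general estimates of $m$-functions are known (see \cite{Ben89, LPW, Rei}). The one we need follows from Lemma \ref{lem:min} with a single test function.

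\begin{lemma}\label{lem:asymp}
Let $m$ be the $m$-function of $w$, let $h\in(0,1]$ and $\omega>0$, and assume that $xw(x)\le\omega$ a.e. on $(0,h)$. Then
\[
\Big|m(\I y)-\int_0^hw\,dx\Big|\le4\omega\qquad\text{for}\quad y=\frac1{h\omega}.
\]
\end{lemma}

\begin{proof}
Let $f(x):=-\int_x^h(1-t/h)w(t)\,dt$ for $x\le h$, and $f(x):=0$ for $x>h$. Then $f^{[1]}(x)=\max\{1-x/h,0\}$. Hence $f\in\gD(w)$, $f^{[1]}(0)=1$ and $\|\ell[f]\|^2=1/h$. Also $|f(x)|\le\omega\log(h/x)$ on $(0,h)$, so $\|f\|^2\le2h\omega^2$. Therefore $E_y[f]\le3\omega$. With $a:=f(0)\in\R$, Lemma \ref{lem:min} gives
\[
|a+m(\I y)|^2\le3\omega\im m(\I y)\le3\omega\,|a+m(\I y)|,
\]
that is, $|a+m(\I y)|\le3\omega$. Finally,
\[
0\le a+\int_0^hw\,dx=\frac1h\int_0^htw(t)\,dt\le\omega.\qedhere
\]
\end{proof}

\end{document}
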